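\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}

\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Sym}{\mathcal{G}}
\newcommand{\td}{\operatorname{td}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\cl}[1]{\langle #1\rangle}

\begin{document}

\title[Global rigidity on cylinders, cones and ellipsoids]{Stress matrices and generic global rigidity on cylinders, cones and ellipsoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jackson and Nixon conjectured that a maximum rank stress matrix forces a generic framework on a family of concentric cylinders, cones or ellipsoids to be globally rigid. They proved this for cylinders and ellipsoids with algebraically independent radii, and later for a single cylinder. We prove the conjecture for all three surfaces and all radii, by deducing it from a combinatorial characterisation of generic global rigidity. Small graphs aside, the condition on cylinders and cones is $2$-connectivity and redundant rigidity, as conjectured by Jackson, McCourt and Nixon. On ellipsoids it is connectivity and redundant rigidity, with exactly one exceptional graph. We also solve the problem of characterising generic rigidity on the ellipsoid.
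\end{abstract}

\maketitle

\section{Introduction}

A framework $(G,p)$ places the vertices of a finite simple graph $G$ at points of Euclidean space. It is \emph{globally rigid} if its edge lengths determine it up to congruence. For generic frameworks in $\bR^d$, Connelly \cite{Con} showed that a stress matrix of maximum rank certifies global rigidity, and Gortler, Healy and Thurston \cite{GHT} proved the converse. In the plane there is also a combinatorial characterisation, in terms of $3$-connectivity and redundant rigidity \cite{Con,Hen,JJ}.

We are concerned with frameworks in $\bR^3$ whose vertices must stay on a family $S$ of concentric cylinders, cones or ellipsoids. These surfaces have isometry groups of dimension $\ell=2,1,0$, respectively. Jackson and Nixon introduced stress matrices in this setting and obtained the following version of Connelly's theorem. (Definitions are given in Section \ref{sec:surf}.)

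\begin{thm}[{\cite[Theorem 5.2]{JN}}]\label{thm:JN}
Let $S$ be a family of concentric cylinders or ellipsoids with algebraically independent radii. A generic framework on $S$ which has a maximum rank stress matrix is globally rigid on $S$.
\end{thm}

This excludes cones, and it excludes the most natural case, in which all vertices lie on one surface. They conjectured that neither restriction is needed \cite[Conjecture 4.9]{JN}. They subsequently verified this for a single cylinder, along with the following result.

\begin{thm}[\cite{JN2}]
Let $S$ be a single cylinder, or a family of concentric cylinders with algebraically independent radii. A generic framework $(G,p)$ on $S$ with at least five vertices is globally rigid if and only if $G$ is $2$-connected and redundantly rigid on $S$.
\end{thm}

The same characterisation was conjectured for the cone by Jackson, McCourt and Nixon \cite[Conjecture 9.1]{JMN}, who proved necessity, and for cylinders with arbitrary radii in \cite[Conjecture 7.1]{JN}. A recursive construction aimed at the cone was given in \cite{MN}. On the ellipsoid even rigidity has not been understood. Nixon, Owen and Power \cite{NOP,NOP2} characterised generic rigidity on concentric cylinders and on a single cone by $(2,\ell)$-sparsity, but this count is insufficient when $\ell=0$. Deniz, Guler and Nixon \cite{DGN} recently suggested that $K_5$ is the only further obstruction.

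We settle these questions for arbitrary radii. For a generic framework $(G,p)$ on $S$ with $n$ vertices we prove the following.
\begin{itemize}
\item If $n\geq3$ and $(G,p)$ has a maximum rank stress matrix, then it is globally rigid (Theorem \ref{thm:stress}).
\item If $n\geq7-\ell$, then $(G,p)$ is globally rigid on cylinders or cones if and only if $G$ is $2$-connected and redundantly rigid. It is globally rigid on ellipsoids if and only if $G$ is connected, redundantly rigid, and not the union of two copies of $K_5$ with one common vertex (Theorem \ref{thm:global}).
\item $G$ is independent on $S$ if and only if it is $(2,\ell)$-sparse and contains no $K_5$ (Theorem \ref{thm:rigid}).
\end{itemize}

The proofs use no recursive constructions. We compare two equivalent realisations of a circuit, and ask how freely one vertex can move in both of them at once. A vertex of degree three can move over its whole surface, and this forces the realisations to agree on its neighbourhood. In Euclidean space this idea is due to Jackson, Jord\'an and Szabadka \cite{JJS}; see also \cite{Tan}. The main difficulty is that circuits on cones and ellipsoids need not have such a vertex. We show that vertices of degree four move along curves, and that the curves of adjacent vertices form two equivalent complete bipartite frameworks. We then use the geometry behind Ivory's theorem (compare \cite{Sta,Whi}) to show that such curves have too few parameters, unless they come from a congruence.

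The paper is organised as follows. Section \ref{sec:surf} contains definitions and two lemmas on generic points. Section \ref{sec:three} gives the geometric lemma used at vertices of degree three. Circuits on cones and ellipsoids are analysed in Section \ref{sec:circ}, and circuits on cylinders in Section \ref{sec:cyl}. We derive the combinatorial characterisations in Section \ref{sec:char} and the stress matrix theorem in Section \ref{sec:stress}.

\section{Frameworks on surfaces}\label{sec:surf}

Let $G=(V,E)$ be a graph with $n$ vertices. Fix real numbers $1<\alpha<\beta$ and arbitrary positive real numbers $r_v$, $v\in V$. Let $S_v\subset\bR^3$ be the zero set of $h_v(x)=x^TN_vx-c_v$, where
\[
(N_v,c_v)=\begin{cases}
(\diag(1,1,0),\,r_v)&\text{for cylinders, }S=\Y;\\
(\diag(1,1,-r_v),\,0)&\text{for cones, }S=\C;\\
(\diag(1,\alpha,\beta),\,r_v)&\text{for ellipsoids, }S=\E.
\end{cases}
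\]
A \emph{framework on $S$} is a pair $(G,p)$ with $p\in W=\prod_vS_v$. Put $f_G(p)=(|p_u-p_v|^2)_{uv\in E}$. Frameworks $(G,p)$ and $(G,q)$ are \emph{equivalent} if $f_G(p)=f_G(q)$, and \emph{congruent} if all pairwise distances agree. We call $(G,p)$ \emph{globally rigid on $S$} if all equivalent frameworks on $S$ are congruent to it.

A \emph{symmetry} is an isometry of $\bR^3$ which preserves $S_v$. The group $\Sym$ of symmetries does not depend on $v$, and has dimension $\ell$. For $\E$ it consists of the sign changes of the coordinates. For $\C$ it consists of the maps $(\theta,z)\mapsto(\pm\theta+\theta_0,\pm z)$ in cylindrical coordinates, and for $\Y$ we may also translate along the axis. A \emph{mirror} is a plane whose reflection is a symmetry.

Let $\bK$ be the field of real numbers which are algebraic over the field generated by the coefficients of the $h_v$. For a collection $A$ of real numbers, points or maps, $\cl A$ denotes the field of real numbers algebraic over $\bK(A)$. We write $\td(A\mid B)$ for the transcendence degree of $\cl{A,B}$ over $\cl B$, and $\td(A)$ when $B$ is empty. A point $p\in W$ is \emph{generic} if $\td(p)=2n$.

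An \emph{equilibrium stress} of $(G,p)$ is a pair $(\omega,\lambda)\in\bR^E\times\bR^V$ with
\begin{equation}\label{eq:stress}
\sum_{u:\,uv\in E}\omega_{uv}(p_v-p_u)+\lambda_vN_vp_v=0\qquad\text{for all }v\in V.
\end{equation}
Let $\Omega$ be the Laplacian of $G$ with edge weights $\omega$. The \emph{stress matrix} $\Omega_S(\omega,\lambda)$ of \cite{JN} is block diagonal, with blocks $M_j=\Omega+\diag(\lambda_v(N_v)_{jj})$ for $j=1,2,3$. If $\pi_j\in\bR^V$ is the vector of $j$th coordinates of $p$, then \eqref{eq:stress} says that $M_j\pi_j=0$. In addition $M_1=M_2$ on $\Y$ and $\C$, and $M_3\mathbf 1=0$ on $\Y$. For generic $p$ and $n\geq2$ this gives $\mu$ independent vectors in the kernel, where $\mu=6,5,3$ for $\Y,\C,\E$. The stress matrix has \emph{maximum rank} if its rank is $3n-\mu$.

We use the following standard fact. Let $f$ be a polynomial map on a smooth irreducible variety, both defined over $\bK$. Then
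\begin{equation}\label{eq:rank}
\rank df_q\geq\td(f(q))
\end{equation}
at every real point $q$. At a generic point equality holds and the rank is maximal. By the constant rank theorem, the real fibre through a generic point $p$ is therefore a manifold of pure codimension $\td(f(p))$.

The \emph{rank} of $G$ is $\td(f_G(p))$ for generic $p\in W$. It is at most $2n-\ell$. We call $G$ \emph{rigid} if equality holds, and \emph{redundantly rigid} if $G-e$ is rigid for every edge $e$. (For $n\geq6-\ell$ this agrees with the definition by continuous motions \cite{NOP}.) We call $G$ \emph{independent} if its rank is $|E|$. A \emph{circuit} is a minimal dependent graph, or equivalently a minimal support of a nonzero equilibrium stress. Circuits are connected. Note that a generic $K_5$ has an equilibrium stress with $\lambda=0$ and $\omega$ nowhere zero, namely $\omega_{uv}=t_ut_v$ where $(t_v)$ is the affine dependence of the five points.

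Given $p,q\in W$, we put $P_v=(p_v,q_v)$ and $P_X=(P_v)_{v\in X}$. A pair $uv$ is \emph{good} if a single symmetry maps $p_u$ to $q_u$ and $p_v$ to $q_v$. This is a closed condition on $q$.

\begin{lem}\label{lem:fibre}
Let $f$ be a $\Sym$-invariant polynomial map on $W$ defined over $\bK$. Let $p$ be generic, $\rho=\td(f(p))$ and $Z=\{q\in W:f(q)=f(p)\}$.
\begin{enumerate}
\item[(a)] If $q\in Z$ is generic, then $\td(p,q)\leq4n-\rho$.
\item[(b)] Call $q\in Z$ \emph{typical} if it is generic, $\td(p,q)=4n-\rho$, and $\td(q_v\mid p)\geq\ell$ for all $v$. Then the typical points are dense in $Z$.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), we have $\td(q\mid p)\leq\td(q\mid f(q))=2n-\rho$.

For (b) we may treat $W$ as smooth, since each cone is the image of a cylinder under the birational map $(x_1,x_2,x_3)\mapsto(x_1x_3,x_2x_3,x_3)$. Then $Z$ is a manifold of pure dimension $2n-\rho$. As $\cl p$ is countable, the points $q\in Z$ with $\td(q\mid p)=2n-\rho$ are dense. They are generic, because $\td(q)=\rho+\td(q\mid f(p))\geq2n$. Finally, if $g\in\Sym$ is close to the identity and $\td(g\mid p,q)=\ell$, then $gq$ is typical.
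\end{proof}

The next count is essentially taken from \cite{JMN}.

\begin{lem}\label{lem:cong}
Let $p$ be generic and $q\in W$. Suppose that an isometry $g\notin\Sym$ of $\bR^3$ maps $p_v$ to $q_v$ for all $v\in X$. Then $\td(P_v\mid g)\leq1$ for $v\in X$. After composing $q$ and $g$ with a suitable symmetry we have $\td(P_X)\leq6-\ell+|X|$. In particular $|X|\leq6-\ell$.
\end{lem}

\begin{proof}
The point $p_v$ lies on the distinct irreducible quadrics $S_v$ and $g^{-1}S_v$. We can use a symmetry to make $\ell$ coordinates of $g(0)$ vanish, and then $\td(g)\leq6-\ell$. The last assertion follows from $\td(P_X)\geq2|X|$.
\end{proof}

\section{Distances from three points}\label{sec:three}

In this section $S_0$ is a single cylinder, cone or ellipsoid of the above form, defined over $\bK$ by $h(x)=x^TNx-c$. We write $T_0$ for the linear part of an affine map $T$.

\begin{lem}\label{lem:affine}
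Let $T$ be a real affine map of rank at least two. If $h\circ T=\sigma h$ and $T_0^TT_0=I+\kappa N$ for some $\sigma,\kappa\in\bR$, then $T$ is a symmetry.
\end{lem}

\begin{proof}
We have $\sigma\neq0$, since $S_0$ contains no plane. It suffices to prove that $\kappa=0$.

For the cone and the ellipsoid, $T_0^TNT_0=\sigma N$. Hence $T_0$ is invertible, and the linear terms of $h\circ T$ give $T(0)=0$. Also
\[
T_0^{-1}N^{-1}T_0=(T_0^TNT_0)^{-1}T_0^TT_0=\sigma^{-1}(N^{-1}+\kappa I).
\]
For the ellipsoid the constant terms give $\sigma=1$, and taking traces gives $\kappa=0$. For the cone the map $\nu\mapsto(\nu+\kappa)/\sigma$ fixes both the double and the simple eigenvalue of $N^{-1}$, so again $\kappa=0$.

For the cylinder, the first two components of $T$ satisfy $T_1^2+T_2^2=\sigma(x_1^2+x_2^2)+c(1-\sigma)$. The left side factorises over $\bC$, so $\sigma=1$. The third component of $T_0$ is then a linear form with square $x_3^2+\kappa(x_1^2+x_2^2)$, so $\kappa=0$.
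\end{proof}

\begin{lem}\label{lem:three}
Let $a_1,a_2,a_3$ and $a_1',a_2',a_3'$ be non-collinear triples with coordinates in a field $K=\cl K$, and suppose that the plane $\Pi$ through the $a_i'$ is not a mirror. Let $x,x'\in S_0$ satisfy $|x-a_i|=|x'-a_i'|$ for $i=1,2,3$, and $\td(x,x'\mid K)\geq2$. Then some symmetry maps $x$ to $x'$ and each $a_i$ to $a_i'$.
\end{lem}

\begin{proof}
Each of $x,x'$ is algebraic over $K$ and the other, so both are generic points of $S_0$ over $K$. Write $x'=\xi+\eta m$, where $\xi\in\Pi$ and $m$ is a unit normal to $\Pi$. Subtracting the distance equations shows that $\xi$ is an affine function of $x$, of rank two and defined over $K$. Hence $\eta^2=|x-a_1|^2-|\xi-a_1'|^2$ is a polynomial of degree at most two in $x$. Now
\[
0=h(x')=h(\xi)+2\eta\,\xi^TNm+\eta^2\,m^TNm .
\]
If $\xi^TNm=0$, then the reflection of the generic point $x'$ in $\Pi$ lies on $S_0$, and $\Pi$ is a mirror. Thus $\xi^TNm\neq0$ and $\eta\in K(x)$.

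The ring $K[x]$ is the coordinate ring of a surface in affine $3$-space with at most one singular point, so it is integrally closed. Hence $\eta=\phi(x)$ for a polynomial $\phi$, which we choose to have least degree. If $\deg\phi\geq2$, then the squarefree leading form of $h$ divides the leading form of $\phi^2$, and hence that of $\phi$. We could then lower $\deg\phi$ by subtracting a multiple of $h$. So $\phi$ is affine, and $x'=Tx$ for an affine map $T$ over $K$ of rank at least two.

Since $x$ is generic, the polynomials $h(Ty)$ and $|Ty-a_i'|^2-|y-a_i|^2$ are constant multiples of $h(y)$. By Lemma \ref{lem:affine}, $T$ is a symmetry. The latter polynomials then have no quadratic terms, so they are zero. Putting $y=a_i$ gives $Ta_i=a_i'$.
\end{proof}

\section{Circuits on cones and ellipsoids}\label{sec:circ}

Throughout this section $S\in\{\C,\E\}$, $p$ is generic and $q\in W$. We extend $|x|^2=x^Tx$ to $\bC^3$, and call $(x,x'),(y,y')\in\bC^3\times\bC^3$ \emph{compatible} if $|x-y|^2=|x'-y'|^2$. Let $G^*$ be the graph of all pairs $uv$ for which $P_u$ and $P_v$ are compatible. Put
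\[
F=\{v\in V:q_v\in\Sym p_v\},\qquad U=V\setminus F.
\]
The $\Sym$-orbits in $S_v$ are the level sets of $\iota$, where $\iota(x)=|x|^2$ on $\C$ and $\iota(x)=(x_1^2,x_2^2)$ on $\E$.

We shall confine the vertices of $F$ to their orbits. A \emph{relative circuit} is a minimal subgraph of $G^*$ whose squared edge lengths are algebraically dependent over $\cl{\iota(p_v):v\in F}$. Equivalently, it is a minimal support of a nonzero \emph{relative stress}. By this we mean an edge weighting $\omega$ such that $\sum_u\omega_{uv}(p_v-p_u)$ is normal to $S_v$ when $v\in U$, and normal to $\Sym p_v$ when $v\in F$. (The last condition is vacuous on $\E$.) Each edge in the support of a relative stress lies in a relative circuit contained in that support. Equilibrium stresses give relative stresses.

The following lemma is the key step. We write $N[X]$ for the set consisting of $X$ and its neighbours in $H$.

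\begin{lem}\label{lem:key}
Let $H$ be a relative circuit.
\begin{enumerate}
\item[(a)] Every vertex of $H$ in $U$ has degree at least four.
\item[(b)] If $S=\C$ and $V(H)\subseteq F$, then every edge of $H$ is good.
\item[(c)] If $H$ meets $U$, then $H$ has a vertex $v\in U$ of degree four such that $N[v]$ is a clique of $G^*$.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume that $V=V(H)$. Let $f$ consist of $f_H$ and the functions $\iota(p_v)$, $v\in F$. A small perturbation of $q$ in its fibre does not change $F$ or $U$, and the conclusions are closed conditions on $q$. So by Lemma \ref{lem:fibre} we may assume that $q$ is typical for $f$.

Put $d_v=2$ for $v\in U$ and $d_v=\ell$ for $v\in F$. We have $\td(f(p))=|E(H)|-1+(2-\ell)|F|$. Deleting a vertex $v$ destroys the dependence, so it lowers this transcendence degree by $\deg v-1+(2-d_v)$. Applying Lemma \ref{lem:fibre}(a) to $V-v$ gives
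\begin{equation}\label{eq:move}
\td(P_v\mid P_{V-v})\geq3+d_v-\deg v.
\end{equation}
Since $p$ is generic, the equilibrium conditions force $\deg v\geq d_v+1$. If $v\in U$ had degree three, then \eqref{eq:move} and Lemma \ref{lem:three} would give $v\in F$. This proves (a).

Let $D$ be the set of vertices of $U$ of degree four. Counting degrees of freedom gives $|E(H)|-1\leq\sum_vd_v-\ell$. On $\E$ the degree sum is therefore at most $4|U|+2$, so \emph{at most two vertices lie outside $D$}.

On $\C$ the degree sum is at most $4|U|+2|F|$, so $U=D$ and each $w\in F$ has degree two. The point $P_w$ is compatible with its two neighbours and also with $(0,0)$. By \eqref{eq:move} and Lemma \ref{lem:three}, both edges at $w$ are good. This proves (b), and shows that the neighbours of $w$ lie in $F$. As $H$ is connected, in proving (c) on $\C$ we may assume that \emph{$H$ is $4$-regular and $V=D$}.

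\medskip
We now prove (c). Let $v\in D$. By \eqref{eq:move} and Lemma \ref{lem:three},
\begin{equation}\label{eq:one}
\td(P_v\mid P_{V-v})=\td(P_v\mid P_X)=1\quad\text{for each set $X$ of three neighbours of $v$.}
\end{equation}
Let $\Gamma_v\subset\bC^6$ be the smallest variety defined over $\cl{P_{V-v}}$ which contains $P_v$. It is an absolutely irreducible curve, and each of its points is compatible with $P_u$ for every neighbour $u$. Let $K_v$ be the smallest field of the form $\cl A$ over which $\Gamma_v$ is defined. If $L=\cl L\subseteq\cl{P_{V-v}}$ and $\td(P_v\mid L)=1$, then the corresponding variety over $L$ is an irreducible curve containing $\Gamma_v$. It therefore equals $\Gamma_v$, and $K_v\subseteq L$.

Let $A=A_v$ be the invertible affine map with $Ap_u=q_u$ for the four neighbours $u$ of $v$. Let $B=B_v$ be the affine map with linear part $B_0=(A_0^T)^{-1}$ and $Bp_v=q_v$. Write $Ay=A_0y+a$ and $Bx=B_0x+b$. Since $B_0x\cdot A_0y=x\cdot y$, we have the Ivory-type identity
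\begin{equation}\label{eq:ivory}
|x-y|^2-|Bx-Ay|^2=Q(x)+Q'(y),
\end{equation}
where
\begin{align*}
Q(x)&=|x|^2-|B_0x|^2-2(b-a)\cdot B_0x+\text{constant},\\
Q'(y)&=|y|^2-|A_0y|^2+2(b-a)\cdot A_0y+\text{constant}.
\end{align*}
Choose the constants so that $Q(p_v)=0$. Then $Q'(p_u)=0$ for each neighbour $u$. For $(x,x')\in\Gamma_v$, \eqref{eq:ivory} shows that $|x'-q_u|^2-|Bx-q_u|^2=Q(x)$ for four affinely independent points $q_u$. Hence $x'=Bx$ and $Q(x)=0$. Thus $\Gamma_v$ is the graph of $B$ over a curve $\gamma_v\subset\bC^3$ on which $h_v$, $h_v\circ B$ and $Q$ vanish.

If $A_v=B_v$, then this map is an isometry and $N[v]$ is a clique of $G^*$. We may therefore assume that
\begin{equation}\label{eq:AB}
A_v\neq B_v\quad\text{for all }v\in D.
\end{equation}

Since $v\in U$, Lemma \ref{lem:affine} shows that $h_v\circ B$ and $Q$ are not both multiples of $h_v$. So $\gamma_v$ is a component of an intersection of two quadrics. It is a line, a conic, a twisted cubic, or a non-planar quartic which lies on just a pencil of quadrics. On $\E$ its degree is even, since it is defined over $\bR$ and has no real points at infinity. On $\C$ we have
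\begin{equation}\label{eq:apex}
(0,0)\notin\Gamma_v,
\end{equation}
since otherwise the neighbours of $v$ would lie in $F$.

\begin{claim}\label{c:adj}
Let $u,v\in D$ be adjacent. Then every point of $\Gamma_u$ is compatible with every point of $\Gamma_v$. If $\gamma_v$ is non-planar, then all $(y,y')\in\Gamma_u$ satisfy $y'=A_vy$ and $Q'(y)=0$.
\end{claim}

By \eqref{eq:one}, both curves are defined over $L=\cl{P_{V-u-v}}$, and $\td(P_u,P_v\mid L)=2$. So $(P_u,P_v)$ is a generic point of $\Gamma_u\times\Gamma_v$ over $L$, which gives the first assertion. By \eqref{eq:ivory} we then have $|Bx-y'|^2-|Bx-Ay|^2=Q'(y)$ for all $x\in\gamma_v$, which gives the second.

\medskip
In the remaining claims, $R$ is the vertex set of a component of the subgraph of $H$ induced by $\{v\in D:\gamma_v\text{ is not a line}\}$.

\begin{claim}\label{c:lower}
The fields $K_v$, $v\in R$, are equal. Their transcendence degree $\tau$ over $\bK$ satisfies $\tau\geq|N[R]|+\ell$.
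\end{claim}

Let $v\in R$. The curve $\Gamma_v$ has a real point which is not algebraic over the real closed field $K_v$, so it has infinitely many points over $K_v$. Only finitely many points $(x,x')\in\Gamma_v$ have $\iota(x)=\iota(x')$, because $v\in U$. Also $B\gamma_v$ lies in no mirror: on $\E$ it contains the generic point $q_v$, and on $\C$ the mirrors meet the cone in lines. We can therefore choose three points $(a_i,a_i')\in\Gamma_v$ over $K_v$ such that $a_1'\notin\Sym a_1$ and the $a_i'$ span a plane which is not a mirror. Lemma \ref{lem:three} now gives $\td(P_u\mid K_v)\leq1$ for every neighbour $u$ of $v$.

If $u\in R$, then $K_v\subseteq\cl{P_{V-u}}$ by \eqref{eq:one}, and so $K_u\subseteq K_v$. Hence the fields are equal. Since $q$ is typical,
\[
2|N[R]|+\ell\leq\td(P_{N[R]})\leq\tau+|N[R]|,
\]
which proves the claim. We next bound $\tau$ from above.

\begin{claim}\label{c:conic}
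If $\gamma_v$ is a conic for some $v\in R$, then $\tau\leq5$. If in addition $B$ is an isometry on the plane $\Pi$ of $\gamma_v$, then $\tau\leq4$.
\end{claim}

A given conic has at most a one-parameter family of isometric embeddings as a plane section of $S_v$. Indeed, parallel planes cut $S_v$ in similar conics, at most two of which have a given size. The directions of the planes giving a prescribed eccentricity form a set of dimension at most one, and this set is finite in the case of circles.

On $\Pi$ we have $Q=\kappa h_v$ for some $\kappa$, so $|B_0x|^2=|x|^2-\kappa x^TN_vx$ for $x$ parallel to $\Pi$. Thus $B|_\Pi$ is an isometric embedding for a metric determined by $\Pi$ and $\kappa$, and it maps $\gamma_v$ into $S_v$. Hence $\tau\leq\td(\Pi,\kappa)+1\leq5$. If $B|_\Pi$ is an isometry, then $\kappa=0$ and $\tau\leq4$.

\begin{claim}\label{c:cubic}
If $S=\C$ and $\gamma_v$ is a twisted cubic for some $v\in R$, then $\tau\leq8$.
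\end{claim}

Write $h=h_v$. A curve of odd degree on a quadric cone contains the apex, as one sees by projecting from the apex. Applying this to $B\gamma_v$ shows that $o=B^{-1}(0)$ lies on $\gamma_v$, and $o\neq0$ by \eqref{eq:apex}. We have $Bx=B_0(x-o)$. Since $0$ and $o$ lie on $\gamma_v$, we get $h(B_0o)=h(o)=0$. If $h\circ B_0=\sigma h$, then $h\circ B-\sigma h=-2\sigma o^TN_vx$ would be a nonzero linear form vanishing on $\gamma_v$. So $h=h\circ B_0=0$ defines a finite union of lines, and $\tau\leq\td(B)\leq\td(B_0)+1$.

It remains to show that $\td(B_0)\leq7$. Let $\xi,\eta,\zeta$ be the components of $B_0$. If $\zeta=\pm x_3$ we are done, so suppose not. The cubic meets the plane at infinity in a divisor $\Delta$ of degree three on the smooth conic $h=0$. The quadratic parts of $h\circ B$ and $Q$ vanish on $\Delta$. They are
\[
h\circ B_0=\xi^2+\eta^2-r_v\zeta^2\quad\text{and}\quad h-h\circ B_0+(1+r_v)(x_3^2-\zeta^2).
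\]
So the nonzero reducible form $x_3^2-\zeta^2$ vanishes on $\Delta$, and $\zeta$ leaves only finitely many choices for $\Delta$. The quadratic forms vanishing on $\Delta$ make up a vector space of dimension three. Finally $\zeta$ and $h\circ B_0$ determine $(\xi,\eta)$ up to $O(2)$. Hence $\td(B_0)\leq3+3+1$.

\begin{claim}\label{c:quartic}
If $\gamma_u$ and $\gamma_v$ are quartics for some adjacent $u,v\in R$, then $\tau\leq8$ on $\C$ and $\tau\leq5$ on $\E$.
\end{claim}

By Claim \ref{c:adj}, $B_u=A$ and there are nontrivial real relations
\[
sQ+t_1h_v\circ B+t_2h_v=0,\qquad s'Q'+t_3h_u\circ A+t_4h_u=0.
\]
Put $D_1=sI-t_1N_v$, $D_2=sI+t_2N_v$, $D_3=s'I-t_3N_u$ and $D_4=s'I+t_4N_u$. These diagonal matrices are nonzero. The quadratic and linear terms of the relations give
\begin{equation}\label{eq:D}
B_0^TD_1B_0=D_2,\qquad A_0^TD_3A_0=D_4,\qquad sa=D_1b,\qquad s'b=D_3a.
\end{equation}
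If $s\neq0$, then $h_v\circ B$ is not a multiple of $h_v$, and so $\tau\leq\td(B)$. If $s=0$, then $B$ preserves $S_v$, so $b=0$ and $\td(B_0)\leq3+\ell$. The same statements hold for $s'$, $A$ and $a$.

If $s=s'=0$, then $\Gamma_v$ is determined by $B_0$ and the constant term of $Q$, so $\tau\leq4+\ell$. If just one of them vanishes, say $s'$, then $a=0$ and $D_1b=0$. Thus $\td(b)\leq2$ and $\tau\leq5+\ell$. So we may assume that $s=s'=1$. With $M=D_3D_1$, \eqref{eq:D} gives
\[
Mb=b,\qquad B_0^{-1}MB_0=D_4D_2.
\]
If $D_1$ is singular then so is $D_2$, and $t_1,t_2\in\bK$.

Suppose $S=\C$. Given $t_1,t_2$, the matrix $B_0$ lies in a coset of the stabiliser of the form $D_1$. This has dimension three if $D_1$ is nonsingular, and at most six otherwise. So $\td(B_0)\leq5$ in the first case and $\td(B_0)\leq6$ in the second. In the second case $M\neq I$, so $\td(b)\leq2$. Either way $\tau\leq8$.

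Suppose $S=\E$, and put $N=N_u=N_v$. Then $M=\phi(N)$, where $\phi(\nu)=(1-t_1\nu)(1-t_3\nu)$. If $\phi$ is constant, then $t_1=t_3=0$ and $D_4D_2=I$, which forces $t_2=t_4=0$. Then \eqref{eq:D} gives $A=B$, contrary to \eqref{eq:AB}. So $\phi$ takes each value at most twice. As $\phi(0)=1$, the vector $b$ lies on a coordinate axis, and $\td(b)\leq1$. Moreover $M$ has a simple eigenvalue. Since $B_0$ conjugates $M$ to a diagonal matrix, it belongs to the five-dimensional group $GL_1\times GL_2$, up to permutations of its rows and columns. If $D_1$ is nonsingular, then for given $t_1,t_2$ the equation $B_0^TD_1B_0=D_2$ leaves one parameter, so $\td(B_0)\leq3$. If $D_1$ is singular, then it is a nontrivial equation over $\bK$, so $\td(B_0)\leq4$. Hence $\tau\leq5$, and the claim is proved.

\medskip
We can now complete the proof of (c).

\textbf{Case 1}: $S=\E$. No $\gamma_v$ is a line, and at most two vertices lie outside $D$. So a component $R$ exists, and $|R|\geq3$. If $|N[R]|\geq6$, then Claim \ref{c:lower} contradicts Claim \ref{c:conic} or Claim \ref{c:quartic}. Hence $N[R]=\{v,u,w,w_1,w_2\}$, where $v,u,w\in R$, and all pairs in this set except possibly $w_1w_2$ are edges. Let $g_i$ be the isometry which carries $p$ to $q$ on $\{v,u,w,w_i\}$. It is defined over $\cl{P_u,P_w,P_{w_i}}$, so it agrees with $B_v$ on $\gamma_v$. Since $\tau\geq5$, Claim \ref{c:conic} shows that $\gamma_v$ is not a conic. So $\gamma_v$ is non-planar, $g_1=g_2$, and $N[v]$ is a clique of $G^*$.

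\textbf{Case 2}: $S=\C$. By Claims \ref{c:lower} and \ref{c:conic}, no $\gamma_v$ is a conic. Call $u$ \emph{linear} if $\gamma_u$ is a line. In that case $\gamma_u$ and $B_u\gamma_u$ pass through the apex. So $\Gamma_u$ contains a point $(0,o_u)$, where $o_u$ is a real multiple of $q_u$, nonzero by \eqref{eq:apex}. As $q$ is generic, the points $o_u$ are distinct. By Claim \ref{c:adj}, no two linear vertices are adjacent, so a component $R$ exists. The same claim shows that each $v\in R$ has at most one linear neighbour $u$, because $o_u=A_v(0)$.

Claim \ref{c:adj} also gives $(A_u,B_u)=(B_v,A_v)$ for adjacent $u,v\in R$. By \eqref{eq:AB}, $R$ induces a bipartite graph. Its minimum degree is at least three, so $|R|\geq6$. If $|R|=6$ then six edges leave $R$, and if $|R|=7$ then at least one does. As $H$ is $4$-regular, we have $|N[R]|\geq8$ in all cases. Thus $\tau\geq9$, which contradicts Claim \ref{c:cubic} or Claim \ref{c:quartic}.
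\end{proof}

\begin{lem}\label{lem:K5}
Every edge $e$ which meets $U$ and lies in a relative circuit belongs to a copy of $K_5$ in $G^*$.
\end{lem}

\begin{proof}
Suppose not. Choose a relative circuit $H$ containing $e$ with as few vertices as possible, and take $v$ as in Lemma \ref{lem:key}(c). From the relative stress of $H$, subtract a multiple of the stress of the $K_5$ on $N[v]$ so as to cancel an edge at $v$. The weight of $e$ does not change, so the new support contains a relative circuit $H'$ through $e$. At most three edges of $H'$ meet $v$. By Lemma \ref{lem:key}(a), $V(H')\subseteq V(H)-v$, a contradiction.
\end{proof}

Let $K_5\cdot K_5$ denote the union of two copies of $K_5$ with exactly one common vertex.

\begin{prop}\label{prop:CE}
Let $S\in\{\C,\E\}$, and let $G$ be a connected graph with $n\geq2$ in which every edge lies in a circuit. Let $(G,p)$ be generic and $(G,q)$ be equivalent to it. Then one of the following holds:
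\begin{enumerate}
\item[(i)] every edge of $G$ is good;
\item[(ii)] $n=5$ and $\td(q\mid p)\leq1$;
\item[(iii)] $S=\E$, $\td(q\mid p)=0$, and either $n=6$ or $G$ is a spanning subgraph of $K_5\cdot K_5$.
\end{enumerate}
\end{prop}

\begin{proof}
Every edge of $G$ lies in a relative circuit. Suppose first that $U=\emptyset$. On $\C$, Lemma \ref{lem:key}(b) gives (i). On $\E$, write $q_v=g_vp_v$ with $g_v\in\Sym$. For $uv\in E$ we have $g_up_u\cdot g_vp_v=p_u\cdot p_v$, so $g_u=g_v$ by genericity, and (i) holds.

Now suppose that $U\neq\emptyset$. For each $5$-clique $X$ of $G^*$, let $g_X$ be the isometry which carries $p$ to $q$ on $X$. If $X$ meets $U$, then $g_X\notin\Sym$. Such an $X$ contains no $v\in F$. Otherwise we could apply a symmetry to make $q_v=p_v$, so that $\td(g_X\mid p_v)\leq3$, and Lemma \ref{lem:cong} would give $10\leq\td(P_X)\leq2+3+4$. Lemma \ref{lem:K5} and the connectivity of $G$ now show that $U=V$ and that every edge of $G$ lies in a $5$-clique.

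Put $\epsilon(Y)=\td(P_Y)-2|Y|\geq0$ for $Y\subseteq V$. Choose any $5$-clique $X_1$. By Lemma \ref{lem:cong} we can apply a symmetry to $q$ so that $\epsilon(X_1)\leq1-\ell$. If a $5$-clique $X$ meets $Y$ in $j=1,2,3,4$ vertices, then $\td(g_X\mid P_Y)\leq3,1,0,0$, respectively. Each of the $5-j$ new vertices contributes at most one more to the transcendence degree. Hence
\[
\epsilon(Y)-\epsilon(Y\cup X)\geq1,2,2,1\quad\text{for }j=1,2,3,4.
\]
If $V=X_1$, then undoing the symmetry gives (ii). Otherwise $S=\E$. For every other $5$-clique $X_2$ meeting $X_1$ we then have $|X_1\cap X_2|\in\{1,4\}$ and $\epsilon(X_1\cup X_2)=0$. No further vertex can be added, so $V=X_1\cup X_2$ and $n\in\{6,9\}$. If $n=9$, then a third $5$-clique would share at least three vertices with $X_1$ or $X_2$, and the same argument applied to that pair would give $n\leq7$. Thus (iii) holds.
\end{proof}

\section{Circuits on cylinders}\label{sec:cyl}

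A cylinder is a single $\Sym$-orbit, so the set $F$ carries no information. Instead we group the vertices into bodies and apply Lemma \ref{lem:three} to a body of degree three.

\begin{prop}\label{prop:Y}
Let $(G,p)$ be generic on $\Y$ and $(G,q)$ be equivalent to it. Then every edge of $G$ which lies in a circuit is good.
\end{prop}

\begin{proof}
Write $p_v=(\sqrt{r_v}\,t_v,z_v)\in\bC\times\bR$ with $|t_v|=1$, and use primes for $q$. A pair $uv$ is good if and only if $(z_u-z_v)^2$ and $\operatorname{Re}(t_u/t_v)$ take the same values at $p$ and $q$. Let $\phi$ list these two functions for all good pairs. Call the vertex sets of the components of the graph of good pairs \emph{bodies}.

Let $u,v$ lie in one body. Following a path of good pairs expresses $z_u'-z_v'$ as an integer combination of the $z_w$, and $t_u'/t_v'$ as a Laurent monomial in the $t_w$. It also shows that these two quantities, and their unprimed versions, are algebraic over $\bK(\phi(p))$. If $uv\in E$, then the equation $|p_u-p_v|^2=|q_u-q_v|^2$ becomes a polynomial equation in $p$, which holds on all of $W$ by genericity. Setting every $z_w$ to zero shows that the angular terms agree identically, and hence so do the axial terms. So $uv$ is good.

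Suppose that an edge between two bodies lies in a circuit. Then it lies in a minimal subgraph $H$ of $G$ whose squared edge lengths are dependent over $\cl{\phi(p)}$. Every edge of $H$ joins two bodies. Discard the bodies which miss $H$, and let $m$ bodies remain. We have $\td(\phi(p))=2(n-m)$, so $|E(H)|\leq2m-1$. Hence some body $J$ meets only $j\leq3$ edges of $H$. Call them $v_iu_i$, with $v_i\in J$. Fix $o\in J$ and put
\[
x=(t_o,z_o),\qquad a_i=\bigl(\sqrt{r_{u_i}r_{v_i}}\;t_{u_i}t_o/t_{v_i},\ z_{u_i}+z_o-z_{v_i}\bigr).
\]
Define $x',a_i'$ in the same way from $q$. Then $|x-a_i|^2$ differs from $|p_{v_i}-p_{u_i}|^2$ by a constant, so $|x-a_i|=|x'-a_i'|$. The edges $v_iu_i$ form a forest, so $(x,a_1,\dots,a_j)$ is a generic point of a product of cylinders. Rotating and translating $J$ moves $x$ freely on the unit cylinder, and fixes $\phi$ and the $a_i$. If $j\leq2$, these motions would change the $j$ lengths independently, contrary to the choice of $H$. So $j=3$.

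We obtain a contradiction by showing that $v_1u_1$ is good. As this is a closed condition, we may assume that $q$ is typical for $(f_H,\phi)$. Deleting $J$ lowers $\td(f_H(p),\phi(p))$ by $2+(2|J|-2)$. So $\td(P_J\mid P_{V\setminus J})\geq2|J|$ by Lemma \ref{lem:fibre}. With $K=\cl{P_{V\setminus J},\phi(p)}$ this gives $\td(P_J\mid K)\geq2$. The points $a_i,a_i'$ are defined over $K$, and $P_J$ is algebraic over $K(x,x')$. As $q$ is generic, the $a_i'$ span a plane which is not a mirror. By Lemma \ref{lem:three}, a symmetry maps $x,a_1$ to $x',a_1'$. Thus $v_1u_1$ is good.
\end{proof}

\section{Characterisations of rigidity and global rigidity}\label{sec:char}

A graph is \emph{$(2,\ell)$-sparse} if $|E'|\leq2|V'|-\ell$ for all subgraphs $(V',E')$ with $E'\neq\emptyset$. It is \emph{$(2,\ell)$-tight} if also $|E|=2|V|-\ell$. When $\ell\geq1$ such a graph cannot contain $K_5$. The next theorem is due to Nixon, Owen and Power \cite{NOP,NOP2} for cylinders and for a single cone.

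\begin{thm}\label{thm:rigid}
A graph is independent on $S$ if and only if it is $(2,\ell)$-sparse and contains no $K_5$. Hence it is rigid on $S$ if and only if it has a spanning $(2,\ell)$-tight subgraph which contains no $K_5$.
\end{thm}

\begin{proof}
Necessity was seen in Section \ref{sec:surf}. For sufficiency we show that a circuit $G$ is either $K_5$ or has more than $2n-\ell$ edges. Take $p$ generic and $q$ typical for $f_G$, so that $|E|=2n+1-\td(q\mid p)$. If all edges are good then, as $G$ is connected, $p$ leaves finitely many choices for $q$ up to symmetry, and $\td(q\mid p)\leq\ell$. By Propositions \ref{prop:CE} and \ref{prop:Y}, the only case in which $\td(q\mid p)\leq\ell$ can fail is (ii). In that case $n=5$ and $|E|\geq10$.
\end{proof}

Deleting an edge from each half of $K_5\cdot K_5$ leaves a $(2,0)$-tight graph with no $K_5$. So $K_5\cdot K_5$ is redundantly rigid on $\E$, and its two halves are its only circuits.

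\begin{thm}\label{thm:global}
Let $(G,p)$ be a generic framework on $S$ with $n\geq7-\ell$. Put $k=2$ if $S\in\{\Y,\C\}$ and $k=1$ if $S=\E$. If $S=\E$ and $G=K_5\cdot K_5$, then $(G,p)$ is not globally rigid. In all other cases the following are equivalent:
\begin{enumerate}
\item[(a)] $(G,p)$ is globally rigid on $S$;
\item[(b)] $G$ is $k$-connected and redundantly rigid on $S$;
\item[(c)] $G$ is $k$-connected and $(G,p)$ has an equilibrium stress with $\omega_e\neq0$ for all $e\in E$.
\end{enumerate}
\end{thm}

\begin{proof}
A stress as in (c) exists if and only if every edge lies in a circuit. So (b) implies (c).

Assume (c), and let $(G,q)$ be equivalent to $(G,p)$. Alternatives (ii) and (iii) of Proposition \ref{prop:CE} are excluded by $n\geq7-\ell$ and the description of the circuits of $K_5\cdot K_5$. So, by Propositions \ref{prop:CE} and \ref{prop:Y}, each edge $e$ is good, by means of a symmetry $g_e$ say. We show that the $g_e$ are equal. On $\E$ this holds because a symmetry is determined by the image of one generic point. On $\Y$ and $\C$, let $\epsilon_e$ and $\delta_e$ be the signs with which $g_e$ acts on the cylindrical coordinates $\theta$ and $z$. Summing around a directed cycle gives
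\[
\sum\epsilon_{uv}(\theta_u-\theta_v)\equiv0\pmod{2\pi},\qquad\sum\delta_{uv}(z_u-z_v)=0.
\]
Since $p$ is generic, both signs are constant on the cycle. As $G$ is $2$-connected, they are constant on $E$. A symmetry is determined by its signs and the image of one generic point, so the $g_e$ are equal. This proves (a).

For the remaining assertions we follow Hendrickson's argument \cite{Hen}, as adapted to single surfaces in \cite{JMN}. Assume (a). By Lemma \ref{lem:cong}, all equivalent frameworks lie in $\Sym p$, so $G$ is rigid by Lemma \ref{lem:fibre}. Also $G$ is $k$-connected. Otherwise we could reflect one side of a separation in a mirror, chosen to pass through the cut vertex if there is one.

Suppose that $G-e$ has rank $2n-\ell-1$, and let $Z$ be the fibre of $f_{G-e}$ through $p$. Every $q\in Z$ has $\td(q)\geq2n-\ell-1$, and $Z$ is $\Sym$-invariant. Hence no $q\in Z$ has a vertex at the apex of a cone, since after a rotation we would have $\td(q)\leq2n-3$. Similarly no $q\in Z$ is fixed by a nontrivial symmetry. Such a $q$ would lie in a mirror, which we could take to be a coordinate plane, giving $\td(q)\leq n$. By \eqref{eq:rank}, $Z/\Sym$ is therefore a one-dimensional manifold.

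This manifold is compact. That is clear on $\E$, and holds on $\Y$ because $G-e$ is connected. On $\C$, an unbounded sequence in $Z$ would force the $r_v$ to be equal, and suitable translates of a subsequence would converge to a realisation of $G-e$ in a tangent plane of the cone. This is impossible, because edge lengths in a plane have transcendence degree at most $2n-3$. So the component of $Z/\Sym$ containing $p$ is a circle. Since $G$ is rigid, the length of $e$ has nonzero derivative along it at $p$, and hence takes the same value at another point. This contradicts (a), and so (b) holds.

Finally, let $S=\E$ and $G=K_5\cdot K_5$. Allow one vertex $v$ to move freely in $\bR^3$, and let $Z$ be the fibre of $f_G$ through $p$ in the resulting $19$-dimensional manifold. The rank of $df_G$ is at most $9+9$ everywhere, and at least $18$ on $Z$ by \eqref{eq:rank}. No point of $Z$ is coplanar, since $\td(f_G(p))=18>2n-3$. So $Z/\Sym$ is a compact one-dimensional manifold. The function $h_v(q_v)$ vanishes at $p$, with nonzero derivative because $G$ is rigid on $\E$. It therefore has a second zero on $Z/\Sym$. This is an equivalent framework on $\E$, and it is not congruent to $(G,p)$ by Lemma \ref{lem:cong}.
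\end{proof}

\section{Stress matrices and global rigidity}\label{sec:stress}

We can now remove the restrictions from Theorem \ref{thm:JN} and prove \cite[Conjecture 4.9]{JN}. The hypothesis $n\geq3$ only avoids a degeneracy: for two vertices on $\Y$, the zero matrix has rank $3n-\mu$.

\begin{thm}\label{thm:stress}
Let $S$ be any family of concentric cylinders, cones or ellipsoids, and let $(G,p)$ be a generic framework on $S$ with $n\geq3$. If $(G,p)$ has an equilibrium stress with $\rank\Omega_S(\omega,\lambda)=3n-\mu$, then $(G,p)$ is globally rigid on $S$.
\end{thm}

\begin{proof}
We may delete the edges with $\omega_e=0$. By hypothesis, $\ker M_1$ lies in the span of $\pi_1$ and $\pi_2$. As $p$ is generic, no nonzero vector of $\ker M_1$ has two zero entries.

If $G$ is disconnected, choose a component which misses at least two vertices. The restriction of $\pi_1$ to it, extended by zero, lies in $\ker M_1$. This is a contradiction.

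Suppose that $S\in\{\Y,\C\}$ and that $w$ is a cut vertex. Choose a nonzero combination of $\pi_1$ and $\pi_2$ which vanishes at $w$. Let $\psi$ be its restriction to one component of $G-w$, extended by zero. Then $M_1\psi$ vanishes except possibly at $w$. Since $\pi_1^TM_1\psi=0$, it vanishes at $w$ as well, and we have the same contradiction. So $G$ is $k$-connected.

We have $\lambda\neq0$, since otherwise $\mathbf 1,\pi_1,\pi_2$ would all lie in $\ker M_1$. On the other hand, by Theorem \ref{thm:rigid}, the only circuits are copies of $K_5$ when $n\leq\min\{5,6-\ell\}$, and also when $S=\E$ and $G=K_5\cdot K_5$. In these cases all equilibrium stresses have $\lambda=0$. The same is true when $S=\E$ and $n=6$. Indeed $K_6$ has rank $12$ by Theorem \ref{thm:rigid}, so its space of equilibrium stresses has dimension three, and its stresses as a framework in $\bR^3$ already supply $15-12$ dimensions. Hence $n\geq7-\ell$, we are not in the exceptional case of Theorem \ref{thm:global}, and condition (c) of that theorem holds.
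\end{proof}

\section{Closing remarks}

\noindent 1. By Theorems \ref{thm:rigid} and \ref{thm:global}, the global rigidity of a generic framework with $n\geq7-\ell$ depends only on the graph and the type of surface. It does not depend on the realisation, the radii, or $\alpha$ and $\beta$. On $\Y$ the graphs with $n\leq4$ are easily dealt with. Since $K_n$ is independent, Lemma \ref{lem:fibre} shows that only the complete graphs are globally rigid. This completes the proof of \cite[Conjecture 7.1]{JN}.

\medskip
\noindent 2. Jackson and Nixon \cite[Section 8]{JN} also raise the possibility that every generic globally rigid framework with $n\geq7-\ell$ has a maximum rank stress matrix. We have not settled this. Theorem \ref{thm:global}(c) is a necessary and sufficient condition in terms of stresses, but it concerns their support rather than their rank.

\end{document}
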